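\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\anexp}{\textnormal{an,exp}}
\newcommand{\fin}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{Exponential-Algebraic Closedness and Integer Values of Exponential Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}
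\begin{document}
\maketitle

\begin{abstract}
Zilber's Exponential-Algebraic Closedness Conjecture predicts that free and rotund varieties meet the graph of complex exponentiation. We show that it does not follow from the theory of the o-minimal structure $\R_\anexp$ together with true arithmetic, or even with the complete theory of all relations on the reals, if the two theories share only the restricted analytic structure. These axioms prove the conjecture for varieties with dominant additive projection. We give a family of five-dimensional varieties with dominant multiplicative projection for which the conjecture is independent of them. Over $\C$, the same family shows that the conjecture implies that certain towers of exponentials are not integer-valued. We do not decide the conjecture over $\C$.
\end{abstract}

\section{Introduction}

The complex exponential has two ingredients which model theory treats very differently. Its restriction to a horizontal strip is definable in the o-minimal structure $\R_\anexp$, whose theory has a simple axiomatization \cite{DMM}. Its kernel is a copy of $\Z$, and brings all of arithmetic with it. Zilber conjectured that the solvability of systems of exponential equations is nevertheless guaranteed by two geometric conditions, which we recall in Definition \ref{freerot}.

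\begin{conj}[Exponential-Algebraic Closedness, \cite{Zil}]\label{eac}
Every free and rotund subvariety of $\C^n\times(\C^\times)^n$ contains a point of the form $(z,\exp(z))$.
\end{conj}

Bays and Kirby \cite{BK} proved that Conjecture \ref{eac} implies the quasiminimality of the complex exponential field, without assuming Schanuel's Conjecture. This made it natural to hope that Conjecture \ref{eac} is a matter of geometry and Diophantine approximation, with no transcendence theory in it. The known cases support the hope. They include varieties with dominant projection to $\C^n$ \cite{BM,DFT,AKM}, varieties whose projection to $\C^n$ is a curve \cite{MM}, and products of a linear space with a subvariety of the torus \cite{Gal}.

Several of these proofs follow one pattern. The behaviour of $\exp$ on a strip produces a region in which approximate solutions can be corrected to exact ones, and a fact about the kernel shows that the region is met. In this paper we ask whether the two ingredients, taken separately, can prove the whole conjecture, and we show that they cannot.

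To make the question precise, let $\R^\sharp$ be the real field with a symbol for \emph{every} relation and function on $\R$. Its theory contains true arithmetic, and every first-order fact of Diophantine approximation. Let $E$ be a new function symbol, and let $T$ consist of the theory of $\R^\sharp$ together with the theory of $\R_\anexp$ written with $E$ in place of $\exp$. A model $(R,E)$ of $T$ gives an exponential map on the algebraically closed field $K=R[i]$, namely
$$\Exp(x+iy)=E(x)(\cos y+i\sin y).$$
The standard model gives the complex exponential. For $a,b\in K^\times$ let $V(a,b)\subseteq K^5\times(K^\times)^5$ be defined by
$$w_1(1+z_1)=1-z_1,\quad z_2=-bz_1^2,\quad z_3=aw_2,\quad z_4=2\pi i w_3,\quad z_5(w_4-1)=1.$$
This variety is free and rotund, and it projects dominantly to $(K^\times)^5$. Our main result is the following.

\begin{thm*}[Theorem \ref{main}]
\begin{itemize}
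\item[1.] In every model of $T$, every variety with dominant projection to $K^n$ meets the graph of $\Exp$.
\item[2.] There are a model of $T$ and $a,b>0$ in it such that $V(a,b)$ does not meet the graph of $\Exp$. In this model $E(x)/\exp(x)$ is infinitely close to $1$ for every $x$.
\item[3.] There is a model of $T$ in which $V(a,b)$ meets the graph of $\Exp$ for all $a,b>0$.
\end{itemize}
\end{thm*}

So the additively dominant case of the conjecture is a theorem of $T$, while the multiplicatively dominant case has an instance that $T$ neither proves nor refutes.

The obstruction is also visible in $\C$. For $k\in\Z$ let $y_k$ be the real solution of $y+2\arctan y=2\pi k$. Then $V(a,b)$ meets the graph of $\exp$ exactly when one of the numbers
$$\exp\left(a\exp\left(by_k^2\right)\right)$$
is not an integer. Towers of any height arise in the same way (Corollary \ref{complex}). Any proof of Conjecture \ref{eac}, by whatever method, must therefore show that none of these sequences is integer-valued, for any value of the parameters. We know no way to do this. The theorems on integer-valued definable functions in \cite{JTW,Wil} require far slower growth.

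Some of our tools are familiar. The last equation of $V(a,b)$ is the Rabinowitsch trick, which turns Zariski density of solutions into existence. Mantova and Masser \cite{MM} study Zariski density for $n=2$; our examples are free, which means that the simple coincidence $\exp(2\pi ik^2)=1$ is not available. Exponentials on complexified non-archimedean fields, with an integer part as kernel, were studied by Ehrlich and Kaplan \cite{EK}. Their canonical kernel, the omnific integers, is far from a model of arithmetic, since its field of fractions is real closed. The freedom to change an exponential on infinite arguments is well known in the theory of ordered exponential fields \cite{Kuh}. Finally, the idea of steering a fast-growing sequence towards the integers goes back to Mills \cite{Mil} and Wright \cite{Wri}. A real parameter can steer a tower very close to the integers. We show that an infinitesimal change of the exponential can put it exactly on them, at all standard and nonstandard indices at once.

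We should be clear about the limits of the result. It neither proves nor disproves Conjecture \ref{eac} for $\C$, and it does not decide quasiminimality. The question it answers is formulated here, and we have not seen it posed in print. It also does not exclude arguments which link $E$ to the integers (Remark \ref{limits}).

Section \ref{prelim} collects what we need about $T$. In Section \ref{eacsec} we introduce the varieties and find their exponential points. Section \ref{domsec} treats dominant projections to $K^n$. In Section \ref{twistsec} we describe how to deform the exponential, and Section \ref{mainsec} contains the construction and the proof of the main theorem.

\section{Some Preliminaries from Model Theory}\label{prelim}

Let $\R_{\textnormal{an}}$ be the ordered field of reals with all restricted analytic functions. It is a reduct of $\R^\sharp$. We use the following theorem of van den Dries, Macintyre and Marker.

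\begin{fact}[{\cite[Section 4]{DMM}}]\label{dmm}
Let $R$ be a model of the theory of $\R_{\textnormal{an}}$, and let $E:R\to R$. Then $(R,E)$ is a model of the theory of $\R_\anexp$ if and only if:
\begin{itemize}
\item[1.] $E$ is an order-preserving isomorphism from $(R,+)$ to $(R^{>0},\cdot)$;
\item[2.] For every positive $n\in\N$, if $x>n^2$ then $E(x)>x^n$;
\item[3.] $E$ agrees on $[-1,1]$ with the restricted exponential function of $R$.
\end{itemize}
\end{fact}

From now on $R$ and $R'$ denote elementary extensions of $\R^\sharp$. Every real function extends to $R$, and we keep its name. In particular $\exp$ denotes the extension of the true exponential, which need not be $E$. We write $\Z(R)$ and $\N(R)$ for the integers and the non-negative integers of $R$. An element is \emph{finite} if its absolute value is less than some $n\in\N$, and \emph{infinite} otherwise. The ring of finite elements is $\fin(R)$, and the ideal of infinitesimals is $\mm(R)$.

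If $(R,E)$ is a model of $T$, then $\Exp$ is a surjective homomorphism from $K=R[i]$ to $K^\times$, with kernel $2\pi i\Z(R)$. We apply it to tuples coordinatewise.

\section{Exponential-Algebraic Closedness}\label{eacsec}

Throughout this section we fix a model $(R,E)$ of $T$, which may be the standard one. Varieties are irreducible, and $\pi_1,\pi_2$ are the projections of $K^n\times(K^\times)^n$ to its two factors.

\begin{defn}\label{freerot}
A variety $V\subseteq K^n\times(K^\times)^n$ is \emph{free} if for every non-zero $\mu\in\Z^n$ neither $\mu\cdot z$ nor $w^\mu$ is constant on $V$. It is \emph{rotund} if for every integer matrix $M$ with $n$ columns, the image of $V$ under $(z,w)\mapsto(Mz,w^M)$ has dimension at least the rank of $M$. An \emph{exponential point} of $V$ is a point of the form $(z,\Exp(z))$.
\end{defn}

The function $y\mapsto y+2\arctan y$ is an odd increasing bijection of $R$. For $k\in\Z(R)$, let $y_k$ be the preimage of $2\pi k$.

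\begin{lem}\label{roots}
The solutions in $K$ of $\Exp(z)(1+z)=1-z$ are the points $iy_k$ with $k\in\Z(R)$. Moreover, for $l>k$ in $\N(R)$,
$$y_l^2-y_k^2\geq\pi^2(l^2-k^2).$$
\end{lem}

\begin{proof}
We have $|\Exp(z)|=E(\Re z)$ and $|1+z|^2-|1-z|^2=4\Re z$. If $\Re z>0$, then $|\Exp(z)(1+z)|>|1+z|>|1-z|$. If $\Re z<0$, then $|\Exp(z)(1+z)|\leq|1+z|<|1-z|$. So a solution has the form $iy$ with $y\in R$. The equation then involves only $\cos$ and $\sin$. Since $(1-iy)/(1+iy)=\Exp(-2i\arctan y)$, it says that $y+2\arctan y\in2\pi\Z(R)$.

Next, $y_0=0$ and $2\pi k-\pi<y_k<2\pi k$ for $k\geq1$. Hence $y_{k+1}-y_k>\pi$ for all $k\geq0$. This gives $y_l-y_k\geq\pi(l-k)$ and $y_l+y_k\geq\pi(l+k)$, and we multiply the two inequalities.
\end{proof}

\begin{defn}
Let $m\geq1$, let $a,b\in K^\times$, and let $p$ be a non-zero polynomial in one variable over $K$. We denote by $V_m(a,b,p)$ the subset of $K^{m+3}\times(K^\times)^{m+3}$ defined by
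$$\begin{cases}
w_1(1+z_1)=1-z_1\\
z_2=-bz_1^2\\
z_{j+1}=aw_j & (2\leq j\leq m)\\
z_{m+2}=2\pi i w_{m+1}\\
z_{m+3}(w_{m+2}-1)p(z_1)=1.
\end{cases}$$
We also put $\tau_1(y)=\Exp(by^2)$ and $\tau_{j+1}(y)=\Exp(a\tau_j(y))$.
\end{defn}

The variety $V(a,b)$ of the Introduction is $V_2(a,b,1)$.

\begin{prop}\label{points}
The set $V=V_m(a,b,p)$ is a free and rotund variety of dimension $m+3$, and $\pi_2(V)$ is Zariski-dense in the torus. It has an exponential point if and only if there is $k\in\Z(R)$ with $p(iy_k)\neq0$ and $\tau_m(y_k)\notin\Z(R)$.
\end{prop}

\begin{proof}
The coordinates $z_1,w_2,\dots,w_{m+3}$ identify $V$ with the open subset of $K^{m+3}$ on which $z_1\neq\pm1$, $p(z_1)\neq0$, $w_{m+2}\neq1$ and $w_2\cdots w_{m+3}\neq0$. So $V$ is irreducible of dimension $m+3$.

Since $w_1$ is a M\"obius transform of $z_1$, the functions $w_1,\dots,w_{m+3}$ are algebraically independent on $V$. Thus $\pi_2(V)$ is dense. In particular no $w^\mu$ with $\mu\neq0$ is constant, and $w^M$ ranges over a set of dimension $\operatorname{rank}M$, which proves rotundity. The rational functions
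$$1,\quad z_1,\quad z_1^2,\quad w_2,\ \dots,\ w_{m+1},\quad \frac{1}{(w_{m+2}-1)p(z_1)}$$
are linearly independent over $K$. So no $\mu\cdot z$ with $\mu\neq0$ is constant, and $V$ is free.

By Lemma \ref{roots}, an exponential point has $z_1=iy_k$ for some $k$. The remaining equations successively give $z_2=by_k^2$, then $w_{j+1}=\tau_j(y_k)$ for $1\leq j\leq m$, and then $w_{m+2}=\Exp(2\pi i\tau_m(y_k))$. The last equation can be solved for $z_{m+3}$ exactly when $p(iy_k)\neq0$ and $w_{m+2}\neq1$, that is, $\tau_m(y_k)\notin\Z(R)$. No equation involves $w_{m+3}$, so we may set it equal to $\Exp(z_{m+3})$.
\end{proof}

The proof shows that $\pi_1(V)$ lies in no affine hyperplane over $K$. So $V$ remains additively free even if nonstandard integer coefficients are allowed in Definition \ref{freerot}.

\begin{coro}\label{complex}
Let $m\geq1$, and suppose Conjecture \ref{eac} holds for $n=m+3$. Then for all $a,b\in\C^\times$ there are infinitely many $k\in\Z$ such that $\tau_m(y_k)$ is not an integer.
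\end{coro}

\begin{proof}
If the set $F$ of such $k$ were finite, we could take $p(z)=\prod_{k\in F}(z-iy_k)$. By Proposition \ref{points}, $V_m(a,b,p)$ would then be a free and rotund variety with no exponential point.
\end{proof}

\section{Dominant Projections}\label{domsec}

In this section we check that $T$ proves the theorem of Brownawell and Masser \cite{BM}. The analytic argument is a form of the known ones \cite{BM,AKM}. We include it to show that it separates into a statement about $\R_\anexp$ and a statement about the kernel. We use the maximum norm.

\begin{lem}\label{strip}
Let $V\subseteq\C^n\times(\C^\times)^n$ be an algebraic set such that $\pi_1(V)$ is dense in $\C^n$. There is $y^0\in\R^n$ with the following property. For every $y\in\R^n$ with $\|y-y^0\|\leq\pi$ there is $\ell\in\C^n$ such that $\|\Im\ell\|\leq4$ and $(\ell+iy,\exp(\ell))\in V$.
\end{lem}

\begin{proof}
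Replacing $V$ by a subvariety, we may assume that it is irreducible of dimension $n$. Choose a non-zero polynomial $q$ such that $V$ is a finite unramified cover of $\{q\neq0\}$, and the functions $w_j^{\pm1}$ are integral over $\C[z,q^{-1}]$. Choose $v\in\R^n$ such that the top homogeneous part of $q$ does not vanish at $iv$. There are $c,\varepsilon>0$ such that, for all large $\rho$, we have $|q|\geq c$ on the polydisc $D$ with centre $i\rho v$ and radius $\varepsilon\rho$.

The cover has a holomorphic section $z\mapsto(z,\alpha(z))$ over $D$. By integrality, $\log|\alpha_j|=O(\log\rho)$ on $D$, with a constant independent of $\rho$. Let $\lambda$ be a holomorphic logarithm of $\alpha$ with $\|\Im\lambda(i\rho v)\|\leq\pi$. The Borel--Carath\'eodory and Cauchy inequalities show that the derivative of $\lambda$ is $O(\rho^{-1}\log\rho)$ on the concentric polydisc of half the radius.

Let $D'$ be the concentric closed polydisc of radius $\sqrt\rho$. For large $\rho$ we have $\|\lambda\|=O(\log\rho)$ and $\|\Im\lambda\|\leq4$ on $D'$. Put $y^0=\rho v$. If $\|y-y^0\|\leq\pi$, then $z\mapsto iy+\lambda(z)$ is a contraction of $D'$ into itself. Let $z$ be its fixed point, and take $\ell=\lambda(z)$.
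\end{proof}

\begin{prop}\label{dominant}
Let $(R,E)$ be a model of $T$, and let $V\subseteq K^n\times(K^\times)^n$ be a variety with $\pi_1(V)$ Zariski-dense in $K^n$. Then $V$ has an exponential point.
\end{prop}

\begin{proof}
The exponential on the strip $|\Im\ell|\leq4$ is definable from the real exponential and restricted analytic functions. Hence, once we fix $n$ and the number and degrees of the equations of $V$, Lemma \ref{strip} is a first-order sentence about $\R_\anexp$. It therefore holds in $R$, with $\Exp$ in place of $\exp$. Its hypothesis is satisfied, because a Zariski-dense constructible set is dense in the order topology.

Take $y^0$ as in the lemma, and choose $y\in2\pi\Z(R)^n$ with $\|y-y^0\|\leq\pi$. The corresponding $\ell$ satisfies $\Exp(\ell+iy)=\Exp(\ell)$, so $(\ell+iy,\Exp(\ell))$ is an exponential point of $V$.
\end{proof}

\section{Twisted Exponentials}\label{twistsec}

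We now describe the models of $T$ that we will use, and prove the lemmas needed to build them step by step.

\subsection{Twists}

\begin{defn}
A \emph{partial twist} is a triple $(R,U,\theta)$, where $U$ is a $\Q$-subspace of $R$ containing $\fin(R)$, and $\theta:U\to\mm(R)$ is a $\Q$-linear map which vanishes on $\fin(R)$. It is a \emph{twist} if $U=R$. We say that $(R',U',\theta')$ \emph{extends} $(R,U,\theta)$ if $R\preceq R'$, $U\subseteq U'$ and $\theta'|_U=\theta$.
\end{defn}

The union of a chain of partial twists is a partial twist. If $R\preceq R'$, then $U\cap\fin(R')=\fin(R)$. So $\theta$ has a unique linear extension to $U+\fin(R')$ which vanishes on $\fin(R')$. We will use this extension without changing notation.

\begin{prop}\label{twist}
Let $(R,R,\theta)$ be a twist, and put $E_\theta(x)=\exp(x+\theta(x))$. Then $(R,E_\theta)$ is a model of $T$.
\end{prop}

\begin{proof}
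We check the conditions of Fact \ref{dmm}. Since $\theta\circ\theta=0$, the map $x\mapsto x+\theta(x)$ is an automorphism of $(R,+)$, with inverse $x\mapsto x-\theta(x)$. It fixes the finite elements, and it preserves the sign of the infinite ones. So it preserves the order, and conditions 1 and 3 hold. Condition 2 is inherited from $\exp$ when $x$ is finite. When $x$ is positive and infinite, $E_\theta(x)>\exp(x-1)>x^n$.
\end{proof}

\subsection{Avoiding a Sparse Set}

We fix once and for all a real number $b>0$ such that the real numbers $\exp(by_k^2)$, for $k\in\N$, are linearly independent over $\Q$. Such a $b$ exists. The numbers $y_k^2$ are distinct, so each non-trivial rational linear combination is a non-zero analytic function of $b$ and has only countably many zeros.

Put $s(k)=by_k^2$ and $S=\{s(k)\mid k\in\N\}$, and let $S(R)$ be the corresponding subset of $R$. Note that $0\in S$. By Lemma \ref{roots}, for $l>k$ in $\N(R)$,
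\begin{equation}\label{gap}
s(l)-s(k)\geq b\pi^2\max\left\{l,(l-k)^2\right\}.
\end{equation}
In particular,
\begin{equation}\label{count}
\text{an interval of length $L$ contains at most $1+\sqrt{L/(b\pi^2)}$ points of $S$.}
\end{equation}

\begin{lem}\label{nonew}
Let $R\preceq R'$, and let $U$ be a subspace of $R$ containing $\fin(R)$. If $l\in\N(R')$ and $s(l)\in U+\fin(R')$, then $l\in\N(R)$ and $s(l)\in U$.
\end{lem}

\begin{proof}
Choose $u\in U$ and $N\in\N$ with $|s(l)-u|\leq N$. By (\ref{count}), only finitely many elements of $\N(R')$ satisfy this inequality. As its parameters are in $R$, they all lie in $R$. Then $s(l)-u\in\fin(R')\cap R=\fin(R)$.
\end{proof}

Let $I\subseteq R$ be a closed bounded interval, of length $|I|$. We call a definable $C^1$ function $f:I\to R$ \emph{steep} if there is $\lambda\in R^{>0}$ such that $\lambda\leq|f'|\leq4\lambda$ on $I$ and $\lambda|I|$ is infinite. Here parameters from $R$ are allowed in the definition of $f$.

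\begin{lem}\label{avoid}
Let $\mathcal F$ be a set of steep functions on $I$. There are $R'\succeq R$ and $\eta\in I(R')$ such that $f(\eta)-s$ is infinite for every $f\in\mathcal F$ and every $s\in S(R')$.
\end{lem}

\begin{proof}
We first work in $\R$. Let $f$ be a $C^1$ function on a compact interval $I$ with $\lambda\leq|f'|\leq4\lambda$, and fix $N\geq1$. Then $f$ is monotone, and its image has length at most $4\lambda|I|$. By (\ref{count}), at most $1+\sqrt{(4\lambda|I|+2N)/(b\pi^2)}$ points of $S$ are within $N$ of this image. For each such point $s$, the set on which $|f-s|\leq N$ has measure at most $2N/\lambda$. So the points $\eta$ for which $f(\eta)$ is within $N$ of $S$ occupy a proportion of $I$ which is at most
$$\frac{2N}{\lambda|I|}\left(1+\sqrt{\frac{4\lambda|I|+2N}{b\pi^2}}\right).$$
This tends to $0$ as $\lambda|I|\to\infty$.

Hence for all $r,N\in\N$ there is $\Lambda\in\N$ with the following property. Given $r$ functions $f_j$ on $I$ with $\lambda_j\leq|f_j'|\leq4\lambda_j$ and $\lambda_j|I|\geq\Lambda$, there is $\eta\in I$ such that every $f_j(\eta)$ is at distance greater than $N$ from $S$. For functions ranging over $r$ fixed definable families, this is a first-order statement, so it holds in $R$.

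It follows that the conditions
$$\eta\in I\quad\text{and}\quad\forall s\in S\ \ |f(\eta)-s|>N,$$
for $f\in\mathcal F$ and $N\in\N$, are finitely satisfiable in $R$. By compactness they are realized in an elementary extension.
\end{proof}

\section{Integer-Valued Towers}\label{mainsec}

In this section we build a twist for which $E_\theta(aE_\theta(s(k)))$ is an integer for every $k$.

For a positive infinite $t$, put
$$\kappa(t)=\log\lceil\exp(t)\rceil-t.$$
Then $0\leq\kappa(t)\leq\exp(-t)$, so $\kappa(t)$ is infinitesimal, and $\exp(t+\kappa(t))$ is an integer. We would like to set $\theta(t)=\kappa(t)$ at every point $t=aE_\theta(s(k))$. The difficulty is that these points themselves depend on $\theta$, through its values on $S(R)$. Lemma \ref{avoid} lets us choose those values so that the two requirements never interfere.

\begin{defn}
Let $(R,U,\theta)$ be a partial twist, and let $a\in R$ be positive and infinite. We say that the partial twist is \emph{$a$-integral} if, for every $k\in\N(R)$ with $s(k)\in U$, the element
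$$t_k=a\exp\big(s(k)+\theta(s(k))\big)$$
lies in $U$ and satisfies $\exp(t_k+\theta(t_k))\in\Z(R)$.
\end{defn}

The union of a chain of $a$-integral partial twists is $a$-integral.

\begin{lem}\label{start}
There are $R$, a positive infinite $a\in R$, and an $a$-integral partial twist on $R$.
\end{lem}

\begin{proof}
Let $G\subseteq\R$ be the $\Q$-span of the numbers $\exp(s(k))$, $k\in\N$. Take a positive infinite $H$ in some elementary extension of $\R^\sharp$. For non-zero $g\in G$, the function $\eta\mapsto g\eta$ is steep on $[H,2H]$. By Lemma \ref{avoid}, there are $R$ and a positive infinite $a\in R$ such that $ag-s$ is infinite for all non-zero $g\in G$ and all $s\in S(R)$.

By the choice of $b$, the elements $t_k=a\exp(s(k))$, for $k\in\N$, are linearly independent modulo $\fin(R)$. Put $U=\fin(R)\oplus aG$, and define $\theta$ by $\theta|_{\fin(R)}=0$ and $\theta(t_k)=\kappa(t_k)$.

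Suppose $l\in\N(R)$ and $s(l)\in U$. Then $s(l)-ag$ is finite for some $g\in G$, and the choice of $a$ forces $g=0$. So $s(l)$ is finite, which gives $\theta(s(l))=0$ and, by (\ref{gap}), $l\in\N$. The required condition for $l$ thus holds by construction.
\end{proof}

\begin{lem}\label{step}
Let $(R,U,\theta)$ be an $a$-integral partial twist, and let $x\in R$. There is an $a$-integral extension $(R',U',\theta')$ with $x\in U'$.
\end{lem}

\begin{proof}
We may assume that $x\notin U$. Put $U_1=U\oplus\Q x$, and let
$$A=\{k\in\N(R)\mid s(k)\in U_1\setminus U\}.$$
Every $k\in A$ is infinite, because $\fin(R)\subseteq U$. For $k\in A$ write $s(k)=u_k+q_kx$, with $u_k\in U$ and $q_k\in\Q^\times$. On the interval $I=[0,a^{-1/2}]$, whose elements are infinitesimal, define
$$t_k(\eta)=a\exp\big(s(k)+\theta(u_k)+q_k\eta\big).$$
This is the value that $t_k$ will take if we set $\theta'(x)=\eta$. Let $\mathcal F$ be the set of all functions
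$$f(\eta)=u+\sum_{k\in B}c_kt_k(\eta),$$
where $u\in U_1$, $B$ is a non-empty finite subset of $A$, and $c_k\in\Q^\times$.

We claim that each such $f$ is steep. Let $l$ be the largest element of $B$. Since $l$ is infinite, (\ref{gap}) shows that $s(l)-s(k)$ is positive and infinite for every other $k\in B$. The quantities $\theta(u_k)+q_k\eta$ are infinitesimal. Therefore the quotient
$$\frac{f'(\eta)}{c_lq_la\exp(s(l))}=\sum_{k\in B}\frac{c_kq_k}{c_lq_l}\exp\big(s(k)-s(l)+\theta(u_k)+q_k\eta\big)$$
is infinitely close to $1$ for every $\eta\in I$. With $\lambda=\frac12|c_lq_l|a\exp(s(l))$ we get $\lambda\leq|f'|\leq4\lambda$. Also $\lambda|I|\geq\frac12|c_lq_l|\sqrt a$, which is infinite. This proves the claim.

Let $R'$ and $\eta$ be given by Lemma \ref{avoid}. As $0\in S$, the element $f(\eta)$ is infinite for every $f\in\mathcal F$. In other words, the elements $t_k(\eta)$, for $k\in A$, are linearly independent modulo $U_1+\fin(R')$. Moreover $x\notin U+\fin(R')$, since otherwise $x-u$ would be a finite element of $R$ for some $u\in U$. So we may put
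$$U'=\big(U+\fin(R')\big)\oplus\Q x\oplus\bigoplus_{k\in A}\Q\,t_k(\eta),$$
and extend $\theta$ by
$$\theta'(x)=\eta,\qquad\theta'(t_k(\eta))=\kappa(t_k(\eta))\quad(k\in A).$$
All these values are infinitesimal, so $(R',U',\theta')$ is a partial twist.

It remains to check that it is $a$-integral. Suppose $l\in\N(R')$ and $s(l)\in U'$. If the expansion of $s(l)$ involved some $t_k(\eta)$, then $f(\eta)-s(l)$ would be finite for some $f\in\mathcal F$, contrary to the choice of $\eta$. Hence $s(l)\in U_1+\fin(R')$. By Lemma \ref{nonew}, $l\in\N(R)$ and $s(l)\in U_1$.

If $s(l)\in U$, the condition for $l$ already holds in $(R,U,\theta)$, and it is preserved by extension. Otherwise $l\in A$, and $\theta'(s(l))=\theta(u_l)+q_l\eta$. Then $t_l=t_l(\eta)$ lies in $U'$ and $\theta'(t_l)=\kappa(t_l)$, so $\exp(t_l+\theta'(t_l))$ is an integer.
\end{proof}

\begin{prop}\label{integral}
There are a twist $(R,R,\theta)$ and $a\in R^{>0}$ such that
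$$E_\theta\left(aE_\theta\left(by_k^2\right)\right)\in\Z(R)\quad\text{for all }k\in\Z(R).$$
\end{prop}

\begin{proof}
Let $(R_0,U_0,\theta_0)$ and $a$ be given by Lemma \ref{start}. Given $(R_j,U_j,\theta_j)$, well-order $R_j$ and apply Lemma \ref{step} to each of its elements in turn, taking unions at limit stages. This gives an $a$-integral extension $(R_{j+1},U_{j+1},\theta_{j+1})$ with $R_j\subseteq U_{j+1}$.

The union over $j\in\N$ is an $a$-integral twist. The conclusion for $k\geq0$ is then the definition of $a$-integrality, and it extends to negative $k$ because $y_{-k}=-y_k$.
\end{proof}

The opposite behaviour is much easier to arrange, since we only need one index for each pair of parameters. In the next statement we write $c$ for the inner parameter, to distinguish it from our fixed $b$.

\begin{prop}\label{nonintegral}
There is a twist $(R,R,\theta)$ such that for all $a,c\in R^{>0}$ there is $k\in\N(R)$ with $E_\theta(aE_\theta(cy_k^2))\notin\Z(R)$.
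\end{prop}

\begin{proof}
Let $(R,R,\theta)$ be any twist, and let $a,c\in R^{>0}$. Choose $R'\succeq R$ containing an integer $k$ greater than every element of $R$. Put $x=cy_k^2$ and $t=a\exp(x)$. Both $x$ and $t/x\geq ax/2$ are greater than every element of $R$. So $x$ and $t$ are linearly independent modulo $R+\fin(R')$.

We may therefore extend $\theta$ to a twist $\theta'$ on $R'$ with
$$\theta'(x)=0,\qquad\theta'(t)=\log\left(\lceil\exp(t)\rceil+\tfrac12\right)-t,$$
letting $\theta'$ vanish on a complement of the span of $R$, $\fin(R')$, $x$ and $t$. Then $E_{\theta'}(aE_{\theta'}(cy_k^2))=\lceil\exp(t)\rceil+\frac12$, and this remains true in all further extensions.

Start from the zero twist on $\R$. Treat all pairs $(a,c)$ of the current field in turn, taking unions at limit stages, and repeat this $\omega$ times. The union has the required property.
\end{proof}

We can now prove the main result.

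\begin{thm}\label{main}
\begin{itemize}
\item[1.] In every model of $T$, every variety with dominant projection to $K^n$ has an exponential point.
\item[2.] There are a model of $T$ and $a,b>0$ in it such that the free and rotund variety $V(a,b)$ has no exponential point. In this model $E(x)/\exp(x)$ is infinitely close to $1$ for every $x$.
\item[3.] There is a model of $T$ in which $V(a,b)$ has an exponential point for all $a,b>0$.
\end{itemize}
In particular, $T$ does not imply Exponential-Algebraic Closedness, even for varieties in $K^5\times(K^\times)^5$ with dominant projection to $(K^\times)^5$.
\end{thm}

\begin{proof}
Part 1 is Proposition \ref{dominant}.

For part 2, take the twist and the element $a$ of Proposition \ref{integral}. By Proposition \ref{twist}, $(R,E_\theta)$ is a model of $T$, and $E_\theta(x)/\exp(x)=\exp(\theta(x))$ is infinitely close to $1$. In this model $\tau_2(y_k)\in\Z(R)$ for every $k\in\Z(R)$. By Proposition \ref{points}, $V(a,b)=V_2(a,b,1)$ is free and rotund, has dominant projection to the torus, and has no exponential point.

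Part 3 follows in the same way from Propositions \ref{nonintegral}, \ref{twist} and \ref{points}.
\end{proof}

\begin{rem}\label{limits}
The separation between the two halves of $T$ is essential. If we add the axiom that $E(k\log2)=2^k$ for all integers $k$, then $E=\exp$, because every $x$ is within $1$ of some $k\log2$. Theorem \ref{main} therefore shows that a proof of Conjecture \ref{eac} must use some link between the values of the exponential at large arguments and the integers. Knowing those values up to a factor $1+o(1)$ is not enough. Corollary \ref{complex} identifies a statement for which such a link is needed. Whether that statement holds in $\C$ for all parameters is a question we leave open.
\end{rem}

\end{document}
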